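\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sub}{\mathrm{sub}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}

\title{Torsion in the Coherent Cohomology of Shimura Varieties:\\ A Short Proof of Boxer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

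\begin{document}
\maketitle

\begin{abstract}
Boxer proved that the cuspidal coherent cohomology of a good reduction PEL modular variety, in any degree and modulo any power of $p$, is a Hecke subquotient of a single space of characteristic zero cusp forms of large weight. We give a short proof. Our Hasse invariants are defined for any semiabelian scheme, as products of regular sections with positive exponents. The argument uses no classification of $p$-torsion groups, no local models or Schubert varieties, and no boundary charts.
\end{abstract}

\section{Introduction}

\subsection{Motivation: The Modular Curve}

A weight one cusp form mod $p$ need not lift to characteristic zero, and the obstruction is a torsion class in $H^1$. Let us recall how classes in $H^1$ are compared with forms of higher weight. Let $\V$ be the sheaf of weight one cusp forms mod $p$ on a modular curve, and let $h$ be the Hasse invariant. For large $m$ the connecting map
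\[
H^0\big((\V/h^m\V)\otimes\omega^{m(p-1)}\big)\to H^1(\V)
\]
is surjective and Hecke equivariant. The sheaf on the left is supported at the supersingular points, where $\omega^{p^2-1}$ has a Hecke invariant generator \cite{Se96}. Multiplying by a lift of a high power of this generator raises the weight until every section comes from characteristic zero. So $H^1(\V)$ is a Hecke subquotient of a space of classical cusp forms.

Boxer \cite{Bo15} extended this conclusion to all PEL modular varieties of types A and C at a good prime. His proof has two long parts. One constructs a Hasse invariant on each closed Ekedahl-Oort stratum, by computing orders of vanishing on Schubert varieties in a local model. The other uses the dimensions of the strata and Fourier-Jacobi expansions to show that these sections form regular sequences, even at the boundary. We replace the first part by a direct construction, and we do without the second.

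\subsection{Generalized Hasse Invariants}

Let $\FF$ be a finite field of characteristic $p$. By a \emph{point} we always mean an $\overline{\FF}$-valued point. Let $S$ be a scheme of finite type over $\FF$, and let $A/S$ be a semiabelian scheme of relative dimension $d$. Let $\omega$ be the determinant of its Hodge bundle, and let $B=A[F^{2d}]$ be the kernel of the $2d$-fold relative Frobenius. The group scheme $B$ is finite locally free, and has the same cotangent space at the identity as $A$.

\begin{mainthm}\label{T:hasse}
There are a finite totally ordered set $\mathcal{T}$, an integer $\nu>0$, and for each point $x$ of $S$ a type $\tau(x)\in\mathcal{T}$ and a nonzero element $\epsilon(x)\in\omega_x^{\nu}$, with the following properties.
\begin{enumerate}
\item If $B_x\simeq B_{x'}$, then $\tau(x)=\tau(x')$, and any such isomorphism matches $\epsilon(x)$ with $\epsilon(x')$.
\item For $\tau\in\mathcal{T}$, the points of type at most $\tau$ are the points of a reduced closed subscheme $S_{\le\tau}$. For some power $q$ of $p$, there is a section of $\omega^{\nu q}$ on $S_{\le\tau}$ with value $\epsilon(x)^q$ if $\tau(x)=\tau$, and value $0$ otherwise.
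\end{enumerate}
\end{mainthm}

The type records the shape of the canonical filtration of Ekedahl and Oort \cite{Oo01}. Following Boxer, we pass to a projective scheme of filtrations, multiply partial Hasse invariants there, and descend a power of the product. Boxer attaches his partial invariants to the graded pieces. Some then occur with negative exponents, and the difficulty is to show that the product has no poles. We attach them to the subgroups themselves. The exponents then form the stationary distribution of an irreducible Markov chain, so they are all positive. Since only $B$ is used, the construction applies as it stands on a toroidal compactification.

\subsection{Constructing Congruences}

Let $X$ be the minimal compactification of a PEL modular variety of neat level $K$, over a $p$-adic integer ring $R$ with uniformizer $\pi$. A representation $\sigma$ of the Levi group $M$ gives a sheaf $\V_\sigma$ of cusp forms on $X$, and the prime to $p$ Hecke algebra $\T_K$ acts on its cohomology. The hypotheses are those of \cite{Bo15}, and are recalled in Section \ref{S:pel}.

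\begin{mainthm}[Boxer]\label{T:main}
Let $\rho'$ be an algebraic representation of $M$ on a finite free $R$-module $W$, and let $r>0$. Let
\[
0\subset W_1\subset W_2\subset W_3=W/\pi^rW
\]
be an $M$-stable filtration whose graded pieces are free over $R/\pi^r$, and let $\rho$ be the representation on $W_2/W_1$. For all integers $n\ge0$ and $C$, there is an integer $k\ge C$ such that $H^n(X,\V_\rho)$ is a subquotient of $H^0(X,\V_{\rho'}\otimes\omega^k)$ as a $\T_K$-module.
\end{mainthm}

This is the theorem that opens Chapter 7 of \cite{Bo15}. The prime $p=2$ is allowed. The closest other results are the following.
\begin{itemize}
\item Emerton, Reduzzi and Xiao \cite{ERX17} treated Hilbert modular varieties. They resolve an automorphic sheaf by Hecke equivariant acyclic sheaves, and Section \ref{S:induct} borrows this idea.
\item Goldring and Koskivirta \cite{GK19}, independently of Boxer, constructed Hasse invariants on stacks of $G$-zips by means of flag spaces and Schubert varieties. They deduce a factorization theorem for Hecke algebras. Their work reaches Shimura varieties of Hodge type and controls the regularity of the weight, neither of which we attempt.
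\item Pilloni and Stroh \cite{PS16} obtained an analogous result for other integral models, using perfectoid Shimura varieties.
\end{itemize}

Regular sequences are avoided by Fitting's lemma. If $s$ is a Hecke invariant section, possibly a zero divisor on a sheaf $\F$, then $\F$ embeds into the direct sum of a high twist of $\F$ and a quotient $\F/s^m\F$ with smaller support. Noetherian induction and dimension shifting then make $H^n(X,\V_\rho)$ a subquotient of a direct sum of spaces of sections of different weights. Finally, the graded pieces of the ideal generated by $\pi^r$ and one Hasse invariant place this direct sum inside a single weight.

\subsection{Overview and Advice for the Reader}

Section \ref{S:pel} lists the facts about compactifications that we use. They are due to Faltings-Chai and Lan, and are inputs to \cite{Bo15} as well. From \cite{Bo15} itself we take definitions, but no results. Theorem \ref{T:hasse} is proved in Section \ref{S:hasse}. Section \ref{S:boundary} moves the Hasse invariants to the minimal compactification and makes them Hecke invariant on nonreduced subschemes. This has to be done for infinitely many Hecke operators at once, and it is the only place where the boundary needs care. Section \ref{S:cong} proves Theorem \ref{T:main}. It can be read first, granting Propositions \ref{P:first} and \ref{P:general}.

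\subsection{Notation and Conventions}

The ring $R$ is the integer ring of a finite extension of $\mathbf{Q}_p$, and $\FF=R/\pi$. We write $\F(k)=\F\otimes\omega^k$. Group schemes are commutative. In characteristic $p$ we write $F$ and $V$ for the relative Frobenius and Verschiebung, so that $VF=p$ and $FV=p$. We use the following standard fact several times.

\begin{lem}\label{L:power}
Given $r,c>0$, every sufficiently large power $q$ of $p$ has the following property: in any commutative ring in which $p^r=0$, if $(x-y)^c=0$ then $x^q=y^q$.
\end{lem}
\begin{proof}
Expand $(y+(x-y))^q$, with $q\ge c$ so large that $p^r$ divides $\binom qj$ for $0<j<c$.
\end{proof}

\section{PEL Modular Varieties and Their Compactifications}\label{S:pel}

In this section we fix the setting. Take an integral PEL datum with no factor of type D, for which $p$ is a good prime and Condition 1.4.3.10 of \cite{La13} holds. Let $\mathbf{G}$ be its group, and let $K\subset\mathbf{G}(\hat\Z^{(p)})$ be a neat open compact subgroup. The ring $R$ is taken large enough that the moduli problem and the Levi group $M$ are defined over it, as in \cite[Chapter 2]{Bo15}.

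Let $X$ be the minimal compactification at level $K$, and let $X^\tor$ be a smooth projective toroidal compactification. For $g\in\mathbf{G}(\mathbf{A}^{\infty,p})$, let $X_g$ and $X_g^\tor$ be the corresponding schemes at level $K\cap gKg^{-1}$. The cone decomposition for $X_g^\tor$ is chosen to refine both pullbacks of the one for $X^\tor$. Facts 1 and 3 below hold at each of these levels.

\begin{enumerate}
\item The scheme $X^\tor$ is smooth over $R$, and the interior is dense in its special fiber. It carries a semiabelian scheme $A$ of constant relative dimension $d$. The scheme $X$ is flat and projective over $R$. There is a proper map $\phi:X^\tor\to X$ with $\phi_*\O_{X^\tor}=\O_X$; in particular $\phi$ is surjective with geometrically connected fibers. The determinant of the Hodge bundle of $A$ is the pullback of an ample line bundle $\omega$ on $X$. See \cite{FC90} and \cite[6.4.1.1, 7.2.4.1, 7.3.3.4]{La13}.

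\item The Hecke maps $p_1=[g]$ and $p_2=[1]$ are \'etale on the interior. They extend to maps $X_g^\tor\to X^\tor$ and to finite maps $X_g\to X$, compatibly with $\phi$. There is a prime to $p$ quasi-isogeny between $p_1^*A$ and $p_2^*A$ over $X_g^\tor$. It induces the identification $p_1^*\omega=p_2^*\omega=\omega$ used to define Hecke operators. See \cite[6.4.3.4, 7.2.5.1]{La13} and \cite[I.2.7]{FC90}. In characteristic $p$ it also induces an isomorphism $p_1^*B\simeq p_2^*B$, because $B$ is killed by a power of $p$.

\item An algebraic representation $\sigma$ of $M$ on a finite $R$-module gives a subcanonically extended automorphic sheaf $V_\sigma^\sub$ on $X^\tor$, and this functor is exact. If $\sigma$ is free over $R$ or over $R/\pi^r$, then $V_\sigma^\sub$ is locally free over $\O_{X^\tor}$ or over $\O_{X^\tor}/\pi^r$ respectively. Moreover
\[
R^i\phi_*V_\sigma^\sub=0\qquad(i>0)
\]
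by \cite[Theorem 8.2.1.2]{La18}; see also \cite[\S7]{La16}. Hence $\V_\sigma=\phi_*V_\sigma^\sub$ is exact in $\sigma$ and has the same cohomology as $V_\sigma^\sub$. So Theorem \ref{T:main} may equally be stated on $X^\tor$.
\end{enumerate}

Write $\V_{\sigma,g}$ for the corresponding sheaf on $X_g$. For $\sigma$ free over $R$ or $R/\pi^r$, pullback and trace give $\O_X$-linear maps
\[
\V_\sigma\to p_{1*}\V_{\sigma,g},\qquad p_{2*}\V_{\sigma,g}\to\V_\sigma,
\]
which are functorial in $\sigma$ and compatible with twisting by $\omega$. By definition \cite[\S3.3]{Bo15}, the Hecke operator $T_g$ is the resulting composite
\begin{equation}\label{E:hecke}
H^n(X,\V_\sigma)\to H^n(X_g,\V_{\sigma,g})\to H^n(X,\V_\sigma).
\end{equation}
The algebra $\T_K$ is spanned over $R$ by the double cosets, which act by these operators.

\section{Generalized Hasse Invariants}\label{S:hasse}

In this section we prove Theorem \ref{T:hasse}. The letters $S$, $A$ and $B$ have the meaning given there.

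\subsection{Preliminaries}

Let $L$ be a line bundle on a scheme $Z$ of finite type over some $R/\pi^r$. A \emph{pointwise section} of $L$ is a family of elements $\epsilon(z)\in L_z$, indexed by the points of $Z$. We call it \emph{algebraic} if, for some power $q$ of $p$, the $\epsilon(z)^q$ are the values of a section of $L^q$.

\begin{lem}\label{L:descent}
Let $f:Y\to Z$ be proper and surjective. If $f^*\epsilon$ is algebraic, then so is $\epsilon$.
\end{lem}
\begin{proof}
Two sections with the same values differ by a nilpotent, so their $q$-th powers agree for large $q$ by Lemma \ref{L:power}. The question is therefore local on $Z$. On an affine scheme, sections lift from the reduced subscheme. So we may assume that $Y$ and $Z=\Spec\Lambda$ are reduced and that $L$ is trivial.

Let $s$ be a function on $Y$ with values $f^*\epsilon^q$. The subring $\Lambda[s]\subset H^0(Y,\O_Y)$ is finite over $\Lambda$. The map $Y\to\Spec\Lambda[s]$ is proper and dominant, hence surjective. Since the value of $s$ at a point depends only on its image in $Z$, the finite map $\Spec\Lambda[s]\to Z$ is bijective on points, and so is a universal homeomorphism. For a finite universal homeomorphism of schemes of finite type over $\FF$, every function on the source has a $p^e$-th power that comes from the target \cite[Lemma 1.4]{Ke99}. Apply this to $s$.
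\end{proof}

Next let $T$ be a reduced $S$-scheme of finite type, and let $G/T$ be a finite locally free group scheme with connected fibers. We regard $\O_G$ as a vector bundle on $T$. Let $J\subset\O_G$ be the augmentation ideal, and let $\ell(G)\subset\O_G$ be the annihilator of $J$.

\begin{lem}\label{L:socle}
The following hold, compatibly with base change and with isomorphisms.
\begin{enumerate}
\item $\ell(G)$ is a line subbundle of $\O_G$, and $\ell(G^{(p)})=\ell(G)^p$.
\item An exact sequence $0\to G'\to G\to G''\to0$ gives $\ell(G)=\ell(G')\otimes\ell(G'')$.
\item $\ell(A[F])=\omega^{p-1}$.
\item A homomorphism $v:Q\to G$ of such groups of equal order induces a map $v^*:\ell(G)\to\ell(Q)$. This map is nonzero at a point $t$ exactly when $v_t$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
The fibers of $G$ are complete intersections, hence Gorenstein, so the dual $\O_G^\vee$ is an invertible $\O_G$-module. Thus $\O_G^\vee/J\O_G^\vee$ is a line bundle on $T$, and its dual is $\ell(G)$. This commutes with base change, in particular by Frobenius, which proves 1. For 2, restrict the identity
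\[
\O_G^\vee=\Hom_{\O_{G''}}(\O_G,\O_{G''})\otimes_{\O_{G''}}\O_{G''}^\vee
\]
to $G'$, and then to the identity section.

For 3, locally $\O_{A[F]}=\O_T[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p)$, and $\ell(A[F])$ is generated by $(x_1\cdots x_d)^{p-1}$. This generator depends only on the basis $(x_i)$ of $J/J^2$. A change of basis multiplies it by a character of $\mathrm{GL}_d$, and diagonal matrices show that this character is $\det^{p-1}$.

As $T$ is reduced, 4 may be checked on geometric fibers. It is clear if $v$ is an isomorphism. Otherwise the kernel of $v^*:\O_G\to\O_Q$ is a nonzero ideal in an Artin local ring. It then contains the one dimensional socle $\ell(G)$.
\end{proof}

\subsection{The Canonical Filtration}

Fix a point $x$ of $S$, and work for now with the fibers over $x$. The group $A[p]$ has order at most $p^{2d}$, so its identity component is $B[p]$. For a subgroup scheme $G\subset B[p]$, put
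\[
\alpha G=V(G^{(p)}),\qquad \beta G=F^{-1}(G^{(p)})\cap A[p].
\]
These are again subgroups of $B[p]$, and they are determined by $G$ and the group scheme $B$. The map $F:A\to A^{(p)}$ is faithfully flat with kernel of order $p^d$, and $VF=p$. So we have an exact sequence
\begin{equation}\label{E:four}
0\to A[F]\to\beta G\xrightarrow{\,F\,}G^{(p)}\xrightarrow{\,V\,}\alpha G\to0 .
\end{equation}

Both operations preserve inclusions, and $\alpha G\subset A[F]\subset\beta G$ for every $G$. It follows that the groups $w(A[F])$, for words $w$ in $\alpha$ and $\beta$, form a chain. Indeed, if two words have the same outermost letter we remove it and use induction, and otherwise $A[F]$ lies between the two groups. This chain is the \emph{canonical filtration} of $x$.

We index the chain by order, as $(G_i)_{i\in I}$ with $|G_i|=p^i$ and $I\subset\{0,\dots,2d\}$. Then $G_d=A[F]$. The operations $\alpha$ and $\beta$ induce self maps of $I$, and \eqref{E:four} gives
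\begin{equation}\label{E:orders}
\alpha(i)+\beta(i)=i+d .
\end{equation}

\begin{defn}
The \emph{type} of $x$ is $\tau(x)=(I,\alpha,\beta)$, and $\mathcal{T}$ is the finite set of types of points of $S$. List the words $w$, including the empty word, with shorter words first. Attach to a type the sequence of integers $\big(\alpha(w(d))\big)_w$. By \eqref{E:orders} this sequence determines the type. We order $\mathcal{T}$ by the lexicographic order on these sequences.
\end{defn}

\begin{lem}\label{L:weights}
For each type there are positive integers $(a_i)_{i\in I}$, with sum $a$, such that
\begin{equation}\label{E:weights}
p\,a_j=\sum_{\alpha(i)=j}a_i+\sum_{\beta(i)=j}a_i+(p-2)\,a\,\delta_{jd}\qquad(j\in I).
\end{equation}
\end{lem}
\begin{proof}
Consider the Markov chain on $I$ that moves from $i$ to $\alpha(i)$, to $\beta(i)$ and to $d$, with probabilities $1/p$, $1/p$ and $(p-2)/p$. Every state can be reached from $d$, by the definition of $I$. Conversely $\alpha G\subset G$ for every $G$, so from any state, repeating $\alpha$ leads to a state $i$ with $\alpha(i)=i$. Then $\beta(i)=d$ by \eqref{E:orders}. So the chain is irreducible, even when $p=2$. By Perron-Frobenius it has a unique stationary distribution, which is positive and rational. Clearing denominators gives \eqref{E:weights}.
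\end{proof}

After scaling, we may assume that $a$ is the same for all types. We put $\nu=(p-1)^2a$.

\subsection{Construction of the Hasse Invariants}

Fix a type $\tau=(I,\alpha,\beta)$. Consider families $(G_i)_{i\in I}$ of finite locally free subgroups of $B$, with $G_i$ of order $p^i$ and killed by $p$, such that for all $i$
\[
G_d=A[F]\subset G_{\beta(i)},\qquad F(G_{\beta(i)})\subset G_i^{(p)},\qquad V(G_i^{(p)})\subset G_{\alpha(i)}.
\]
The last two conditions mean that $F$ and $V$ factor through the subgroups on the right. These families are parametrized by a closed subscheme of a product of Grassmannians of quotients of $\O_B$. Let $Y_\tau$ be its reduction, which is projective over $S$. The canonical filtration of a point of type $\tau$ is a point of $Y_\tau$.

Over $Y_\tau$, Frobenius embeds $G_{\beta(i)}/G_d$ in $G_i^{(p)}$. Let $Q_i$ be the quotient. Verschiebung induces a homomorphism $v_i:Q_i\to G_{\alpha(i)}$, and these two groups have the same order by \eqref{E:orders}. Write $\ell_i=\ell(G_i)$. By Lemma \ref{L:socle}, the map $v_i^*$ is a section
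\[
b_i\in H^0\big(Y_\tau,\ \ell_i^{\,p}\otimes\ell_{\alpha(i)}^{-1}\otimes\ell_{\beta(i)}^{-1}\otimes\ell_d\big).
\]
In the product of the $b_i^{a_i}$, equation \eqref{E:weights} cancels every $\ell_j$ with $j\neq d$, and leaves $\ell_d$ with exponent $(p-2)a+a$. Since $\ell_d=\omega^{p-1}$, we obtain a regular section
\[
\theta_\tau=\prod_{i\in I}b_i^{a_i}\in H^0(Y_\tau,\omega^\nu).
\]

\begin{lem}\label{L:dichotomy}
Let $y=(G_i)$ be a point of $Y_\tau$ over $x$. If $\theta_\tau(y)\ne0$, then $\tau(x)=\tau$ and $y$ is the canonical filtration of $x$. If $\theta_\tau(y)=0$, then $\tau(x)<\tau$.
\end{lem}
\begin{proof}
We have $\alpha G_i\subset G_{\alpha(i)}$ and $G_{\beta(i)}\subset\beta G_i$. By Lemma \ref{L:socle}, the first inclusion is an equality exactly when $b_i(y)\ne0$. In that case so is the second, by \eqref{E:four} and \eqref{E:orders}. Induction on the length of $w$ now shows that $w(A[F])=G_{w(d)}$, provided that $b_{u(d)}(y)\ne0$ for all words $u$ shorter than $w$.

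If $\theta_\tau(y)\neq0$, no $b_i(y)$ vanishes, and the first assertion follows. Otherwise let $w$ be the first word with $b_{w(d)}(y)=0$. The sequences attached to $\tau(x)$ and $\tau$ agree before $w$. At $w$ the entry for $\tau(x)$ is smaller, because $\alpha G_{w(d)}\subsetneq G_{\alpha(w(d))}$.
\end{proof}

For a point $x$ with canonical filtration $y$, define $\epsilon(x)=\theta_{\tau(x)}(y)$. This is nonzero by the lemma. Let $\epsilon_\tau$ be the pointwise section equal to $\epsilon$ at points of type $\tau$, and to $0$ elsewhere.

\begin{proof}[Proof of Theorem \ref{T:hasse}]
Part 1 holds because $\tau(x)$ and $\epsilon(x)$ were constructed from $B_x$ alone. For part 2, let $Y$ be the disjoint union of the $Y_{\tau'}$ with $\tau'\le\tau$. By Lemma \ref{L:dichotomy}, the image of the proper map $Y\to S$ has as its points exactly those of type at most $\tau$. So $S_{\le\tau}$ is closed. By the same lemma, the section equal to $\theta_\tau$ on $Y_\tau$ and to $0$ on the other $Y_{\tau'}$ has the same values as the pullback of $\epsilon_\tau$. Hence $\epsilon_\tau$ is algebraic on $S_{\le\tau}$, by Lemma \ref{L:descent}.
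\end{proof}

\begin{exmp}
Let $d=1$. For the ordinary type $I=\{1\}$, and $b_1$ is the $(p-1)$-st power of the classical Hasse invariant. For the supersingular type $I=\{0,1,2\}$, and $(a_0,a_1,a_2)=(1,p-1,1)$ solves \eqref{E:weights}. This gives a nowhere vanishing section of weight $(p-1)(p^2-1)$ on the supersingular locus.
\end{exmp}

\section{Hasse Invariants at the Boundary}\label{S:boundary}

We return to the setting of Section \ref{S:pel}, and apply Theorem \ref{T:hasse} to $S=X^\tor_\FF$.

\subsection{Descent to the Minimal Compactification}

A Stein factorization argument serves the same purpose as the next lemma in \cite{GK19}.

\begin{lem}\label{L:min}
The type $\tau(x)$ and the element $\epsilon(x)$ depend only on $\phi(x)$, and so are defined at points of $X$. Let $Z\subset X$ be a nonempty closed subscheme on which $\pi$ is nilpotent, and let $\tau$ be the largest type occurring on $Z$. Then $\epsilon_\tau$ is algebraic on $Z$.
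\end{lem}
\begin{proof}
Let $\Phi$ be the reduced fiber of $\phi$ over a point, and let $\tau'$ be the largest type on $\Phi$. By Theorem \ref{T:hasse}, a power of $\epsilon_{\tau'}$ is given by a nonzero section on $\Phi$. But $\Phi$ is proper and connected, and $\omega$ is trivial on it, so this section is constant. Hence every point of $\Phi$ has type $\tau'$. Also $\epsilon$ is constant on $\Phi$, since $p$-th roots in $\overline\FF$ are unique. For the last assertion, note that $\phi^{-1}(Z)_{\mathrm{red}}\subset S_{\le\tau}$, and apply Lemma \ref{L:descent} to $\phi^{-1}(Z)_{\mathrm{red}}\to Z$.
\end{proof}

\begin{prop}\label{P:first}
For each $r>0$ there are $N>0$ and $h\in H^0(X,\omega^N)$ such that:
\begin{enumerate}
\item $h$ is a non zero divisor on $\V_\sigma$ whenever $\sigma$ is free over $R/\pi^r$;
\item $p_1^*h\equiv p_2^*h\pmod{\pi^{2r}}$ on $X_g$, for every $g$.
\end{enumerate}
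\end{prop}
\begin{proof}
On each connected component of $X_\FF$ take $\epsilon_\tau$, for the largest type $\tau$ on that component. By Lemma \ref{L:min}, a power of this pointwise section is given by a section on $X_\FF$. As $\omega$ is ample, a further power lifts to a section $h$ on $X$.

The connected components of $X^\tor_\FF$ are the preimages of those of $X_\FF$, and they are irreducible by smoothness. So $h$ is nonvanishing on a dense open $U\subset X_\FF^\tor$, where its values are a fixed power of $\epsilon$. Thus $h$ is a non zero divisor on $\O_{X^\tor}/\pi$, hence on $\O_{X^\tor}/\pi^r$ by flatness, hence on $V_\sigma^\sub$ and on $\V_\sigma$.

By part 1 of Theorem \ref{T:hasse}, the sections $p_1^*h$ and $p_2^*h$ agree at all points of $p_1^{-1}U\cap p_2^{-1}U$. This set is dense in the reduced scheme $X_{g,\FF}^\tor$, because $p_1$ and $p_2$ are \'etale on the interior. So $p_1^*h-p_2^*h$ is divisible by $\pi$ on $X_g^\tor$, and therefore on $X_g$. By Lemma \ref{L:power}, replacing $h$ by a power independent of $g$ gives 2.
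\end{proof}

\subsection{Hecke Invariance on Thickenings}

For a closed subscheme $Z\subset X$, let $Z_g=p_1^{-1}Z\cap p_2^{-1}Z$, formed scheme theoretically in $X_g$. The Hecke maps are ramified along the boundary, so the order of the nilpotents on $Z_g$ can grow with $g$. Hence agreement at points does not by itself give a power of a section that works for every $g$. We get a uniform bound by mapping all the Hecke correspondences to one noetherian scheme. To carry the bound from $X_g^\tor$ to $X_g$ we use a Koszul argument, of the kind familiar from the Brian\c{c}on-Skoda theorem \cite{LT81}.

\begin{lem}\label{L:koszul}
Let $Y$ be a scheme over a ring $\Lambda$, and let $\mathcal{E}$ be a quasi-coherent sheaf with $H^i(Y,\mathcal{E})=0$ for $i>0$. Let $f,f_1,\dots,f_m\in\Lambda$, and suppose that $f$ lies in the ideal sheaf $(f_1,\dots,f_m)\O_Y$. Then $f^{m+1}$ kills $H^0(Y,\mathcal{E})/(f_1,\dots,f_m)H^0(Y,\mathcal{E})$.
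\end{lem}
\begin{proof}
Let $\mathcal{K}$ be the Koszul complex of $f_1,\dots,f_m$ on $\mathcal{E}$, in degrees $-m,\dots,0$. Its terms are acyclic, so the module in question is $\mathbb{H}^0(Y,\mathcal{K})$. This has a filtration whose graded pieces are subquotients of $H^i(Y,\mathcal{H}^{-i}(\mathcal{K}))$ for $0\le i\le m$. Each sheaf $\mathcal{H}^{-i}(\mathcal{K})$ is killed by all the $f_j$, and hence by $f$.
\end{proof}

\begin{prop}\label{P:general}
Let $Z\subset X\otimes R/\pi^r$ be a nonempty closed subscheme. There are $N>0$ and a section $s\in H^0(Z,\omega^N)$, not nilpotent, such that $p_1^*s-p_2^*s$ annihilates $\V_{\sigma,g}|_{Z_g}$ for all $g$ and $\sigma$.
\end{prop}
\begin{proof}
Let $\tau$ be the largest type on $Z$. By Lemma \ref{L:min} there is a section $s$ on $Z$ whose values are a power of $\epsilon_\tau$. It is not nilpotent.

Let $P$ be the scheme of isomorphisms between the two pullbacks of the group scheme $B$ to $X_\FF^\tor\times_\FF X_\FF^\tor$. It is of finite type over $\FF$, and the universal isomorphism identifies the two pullbacks of $\omega$ to $P$. Let $P_Z\subset P$ be the scheme theoretic preimage of $Z\times Z$. By part 1 of Theorem \ref{T:hasse}, the two pullbacks of $s$ to $P_Z$ have the same values. So the $c$-th power of their difference is zero, for some $c>0$.

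For each $g$, the isomorphism $p_1^*B\simeq p_2^*B$ defines a map $X_{g,\FF}^\tor\to P$. It respects the identifications of $\omega$, and sends $\phi^{-1}(Z_g)_\FF$ into $P_Z$. Thus $f=p_1^*s-p_2^*s$ satisfies $f^c=0$ on $\phi^{-1}(Z_g)_\FF$. Since $\pi^r=0$ on $Z$, we get $f^{cr}=0$ on $\phi^{-1}(Z_g)$.

Choose $m$ such that $Z$ is locally cut out in $X$ by $m$ equations. Then $Z_g$ is locally cut out in $X_g$ by $2m$ equations. Over a small affine open of $X_g$, trivialize $\omega$, lift $f^{cr}$ to a function, and apply Lemma \ref{L:koszul} with $\mathcal{E}=V_\sigma^\sub$. The hypothesis on $\mathcal{E}$ holds because $R^i\phi_*V_\sigma^\sub=0$. We find that $f^{cr(2m+1)}$ annihilates $\V_{\sigma,g}|_{Z_g}$. This exponent depends on neither $g$ nor $\sigma$. Now apply Lemma \ref{L:power} to $\O_{Z_g}$ modulo the annihilator of $\V_{\sigma,g}|_{Z_g}$. It shows that a single power $s^q$ has the required property.
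\end{proof}

\section{Construction of Congruences}\label{S:cong}

In this section we prove Theorem \ref{T:main}. We fix $\rho$, $\rho'$ and $r$ as in its statement, and put $\V=\V_\rho$. Cohomology is taken over $X$.

\subsection{Setup}

\begin{defn}
A \emph{Hecke sheaf} is a coherent sheaf $\F$ on $X$ together with, for each $g$, a coherent sheaf $\F_g$ on $X_g$ and $\O_X$-linear maps
\[
\F\to p_{1*}\F_g,\qquad p_{2*}\F_g\to\F .
\]
A morphism is a family of maps on $X$ and on the $X_g$ that commutes with these.
\end{defn}

The functors $p_{1*}$ and $p_{2*}$ are exact. So Hecke sheaves form an abelian category, with kernels and cokernels computed componentwise. They can be twisted by $\omega$, and the $\V_\sigma$ in \eqref{E:hecke} are examples. The recipe \eqref{E:hecke} defines operators $T_g$ on $H^n(\F)$ for any Hecke sheaf, and these commute with morphisms and connecting maps. From now on, a subquotient is understood to respect all the $T_g$.

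We say that a morphism is \emph{injective on $X$} if its component on $X$ is injective. Its source then has the same cohomology as its image, with the same operators. So such a morphism and its cokernel give an equivariant long exact sequence. We also use Serre vanishing freely: for large $k$ the sheaf $\F(k)$ is acyclic, and a surjection $\F\to\F'$ induces a surjection $H^0(\F(k))\to H^0(\F'(k))$. These statements involve only sheaves on $X$, so no uniformity in $g$ is needed.

Call a Hecke sheaf \emph{admissible} if it is a quotient of a finite direct sum of twists of $\V$. Twists, finite direct sums and quotients of admissible sheaves are admissible.

\subsection{Inductive Step}\label{S:induct}

\begin{lem}\label{L:embed}
Let $\F$ be admissible. There are quotients $\F_1,\dots,\F_t$ of $\F$ and an integer $N>0$ with the following property. For any positive multiples $k_1,\dots,k_t$ of $N$, there is a morphism $\F\to\bigoplus_j\F_j(k_j)$ that is injective on $X$.
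\end{lem}
\begin{proof}
Say that $\F$ \emph{lives on} a closed subscheme $Z\subset X\otimes R/\pi^r$ if $\F$ is an $\O_Z$-module and each $\F_g$ is an $\O_{Z_g}$-module. Every admissible sheaf lives on $X\otimes R/\pi^r$. We argue by noetherian induction on $Z$. If $Z$ is empty, take $t=0$.

Otherwise let $s\in H^0(Z,\omega^{N_0})$ be given by Proposition \ref{P:general}. Each $\F_g$ is a quotient of a sum of twists of $\V_g|_{Z_g}$, so $p_1^*s$ and $p_2^*s$ act on it in the same way. Hence multiplication by $s$ is a morphism of Hecke sheaves $\F\to\F(N_0)$.

On $X$, the kernels of the powers of $s$ form an increasing chain of subsheaves of $\F$. Choose $m$ at which the chain has become constant. Then $s^m\F$ meets each of these kernels trivially. So for every $e>0$, the morphism
\[
\F\longrightarrow\F(eN_0)\oplus\F/s^m\F,\qquad f\mapsto(s^ef,\,f),
\]
is injective on $X$. The quotient $\F/s^m\F$ is admissible and does not depend on $e$. It lives on the zero scheme of $s^m$, which is strictly smaller than $Z$ because $s$ is not nilpotent. The inductive hypothesis gives a list of quotients of $\F/s^m\F$ and an integer $N'$. Add $\F$ to the list, and take $N=N_0N'$.
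\end{proof}

\begin{prop}\label{P:sum}
Let $\F$ be admissible, let $n\ge0$, and let $C,D>0$. There is a finite set $E$ of multiples of $D$, all at least $C$, such that $H^n(\F)$ is a subquotient of $\bigoplus_{k\in E}H^0(\F(k))$.
\end{prop}
\begin{proof}
Apply Lemma \ref{L:embed} with distinct multiples $k_j\ge C$ of $ND$. Take them so large that each $\F_j(k_j)$ is acyclic and each map $H^0(\F(k_j))\to H^0(\F_j(k_j))$ is surjective. Since $H^0(\F)$ embeds in $\bigoplus_jH^0(\F_j(k_j))$, this settles the case $n=0$.

For $n>0$, let $\mathcal{Q}$ be the cokernel of $\F\to\bigoplus_j\F_j(k_j)$. It is a quotient of $\bigoplus_j\F(k_j)$, hence admissible, and $H^{n-1}(\mathcal{Q})$ surjects onto $H^n(\F)$. Let $D'$ be a multiple of $D$ that exceeds every $k_j$. By induction on $n$, the module $H^{n-1}(\mathcal{Q})$ is a subquotient of $\bigoplus_{k\in E'}H^0(\mathcal{Q}(k))$, where $E'$ is a finite set of multiples of $D'$. We may take these so large that each $H^0(\mathcal{Q}(k))$ is a quotient of $\bigoplus_jH^0(\F(k+k_j))$. The integers $k+k_j$ are distinct by the choice of $D'$, and we let $E$ be the set they form.
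\end{proof}

\subsection{Completing the Proof}

Put $\W=\V_{\rho'}$ and $\U=\V_{W_2}$. Exactness in $\sigma$ gives morphisms of Hecke sheaves
\begin{equation}\label{E:zigzag}
\V\twoheadleftarrow\U\hookrightarrow\W/\pi^r\W\twoheadleftarrow\W,
\end{equation}
and the cokernel of the middle one is $\V_{W_3/W_2}$. Let $h\in H^0(X,\omega^N)$ be given by Proposition \ref{P:first}. After replacing $h$ by a power, we may assume that $\V(N)$ is acyclic. Multiplication by $h$ is a morphism on any Hecke sheaf killed by $\pi^r$.

Let $\fa\subset\O_X$ be the ideal generated by $\pi^r$ and $h$. Its pullbacks under $p_1$ and $p_2$ generate the same ideal $\fa_g$ on $X_g$. So $\fa^b\W$ is a Hecke subsheaf of $\W$ for every $b$. Put $\overline\W=\W/\fa\W$. The next lemma gathers many weights into one.

\begin{lem}\label{L:gather}
There is an integer $j_0\geq 0$ such that, for every $b\ge j_0$, the module $\bigoplus_{j=j_0}^bH^0(\overline\W(jN))$ is a subquotient of $H^0(\W(bN))$.
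\end{lem}
\begin{proof}
On $X_g$ we have $p_1^*h\equiv p_2^*h$ modulo $\pi^{2r}$, and hence modulo $\fa_g^2$. So the two pullbacks of each monomial $\pi^{rj}h^{b-j}$ agree modulo $\fa_g^{b+1}$. Therefore
\[
\mu:\bigoplus_{j=0}^b\overline\W(jN)\to(\fa^b\W/\fa^{b+1}\W)(bN),\qquad(f_j)\mapsto\sum_j\pi^{rj}h^{b-j}f_j,
\]
is a morphism of Hecke sheaves. Now $\pi^r$ is a non zero divisor on $\W$, and $h$ is a non zero divisor on $\W/\pi^r\W=\V_{W_3}$. The associated graded of a module, for an ideal generated by a regular sequence on it, is a polynomial module \cite[Theorem 16.2]{Ma86}. So $\mu$ is an isomorphism on $X$.

Choose $j_0$ such that $H^0(\W(jN))\to H^0(\overline\W(jN))$ is surjective for $j\ge j_0$. The formula for $\mu$ shows that the summands of $H^0$ with $j\ge j_0$ are then carried into the image of $H^0(\fa^b\W(bN))$. The latter is a submodule of $H^0(\W(bN))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
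Suppose first that $n=0$. Multiplication by $h^b$ embeds $H^0(\V)$ in $H^0(\V(bN))$. For all large $b$, this is a subquotient of $H^0(\W(bN))$, by \eqref{E:zigzag}.

Now let $n>0$, and put $\overline\V=\V/h\V$. The morphism $h:\V\to\V(N)$ is injective on $X$, and its target is acyclic. So we have a surjection
\[
H^{n-1}(\overline\V(N))\twoheadrightarrow H^n(\V).
\]
From \eqref{E:zigzag} we also obtain morphisms
\[
\overline\V\twoheadleftarrow\U/h\U\to\overline\W .
\]
The second is injective on $X$, since $h$ is a non zero divisor on $\V_{W_3/W_2}$. Hence, after increasing the integer $j_0$ of Lemma \ref{L:gather}, the module $H^0(\overline\V(jN))$ is a subquotient of $H^0(\overline\W(jN))$ for all $j\ge j_0$.

Apply Proposition \ref{P:sum} to the admissible sheaf $\overline\V(N)$, in degree $n-1$, with $D=N$ and with lower bound $j_0N$. For all large $b$, each of the following is then a subquotient of the next, the last step being Lemma \ref{L:gather}:
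\[
H^n(\V),\quad H^{n-1}(\overline\V(N)),\quad\bigoplus_{j=j_0}^bH^0(\overline\V(jN)),\quad\bigoplus_{j=j_0}^bH^0(\overline\W(jN)),\quad H^0(\W(bN)).
\]

In both cases we take $k=bN$, with $b$ so large that $k\ge C$. The operators $T_g$ span the action of $\T_K$ on $H^n(\V)$ and on $H^0(\W(k))$. So we have a subquotient of $\T_K$-modules, as required.
\end{proof}

\end{document}
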